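# Nonlinear Conductance of a Finite Nanowire – An Exact Solution at the Cubic Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a single-mode constriction attached to a nanowire of finite length, at the interaction strength for which the Luttinger liquid current–voltage law is cubic. The zero-bias conductance and the cubic term in the current are found in closed form for every barrier strength and wire length. The solution uses the fact that backscattering operators anticommute when separated by less than one plasmon round trip and commute otherwise.

## 1. Introduction

Jonson, Krive, Sandström and Shekhter [1] attributed the nearly cubic $I$–$V$ curves of gold nanowires [2] to a mode that is quenched by the electron–electron interaction. In their model a narrow constriction is attached to a wider wire of length $L$. The current grows as $V^{2\gamma+1}$ above a voltage $V_c\propto 1/L$, and the data suggest $\gamma=1$. They used a weak-interaction formula [3] at this value of $\gamma$, and included the length by stopping the renormalization at $eV_c$. The low-voltage conductance was thus only estimated, and the nonlinearity below $V_c$ was left out.

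The infinite wire with a barrier has since become a standard exactly solved problem [4,5], including certain multichannel versions [6]. A finite wire is harder, because plasmons reflected at the contacts [7] return to the barrier. It has been treated for weak or strong barriers [8,9], by resummed expansions in the interaction [10], and by numerical renormalization group methods [11]. We know of no exact finite-length result that covers all barrier strengths.

Here we give one for $\gamma=1$. Let $b$ be the round-trip time of a plasmon in the wire, and let $2\Gamma/e$ be the voltage at which the barrier would be overcome in an infinite wire. The results depend on $w=2\Gamma b/\hbar$ and hold for all $0<w<\infty$.

(i) The zero-temperature linear conductance, in units of $e^2/h$, is

$$G(w)=\cos^2\theta,\qquad \theta=\frac12\int_0^1\frac{dx}{\sqrt{x\,\big(1-x-w^{-1}\ln x\big)}}. \tag{1}$$

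(ii) For $eV,\,k_BT\ll\hbar/b$ the current is

$$I=\frac{e^2}{h}V\left\{G-\frac{b^2}{12\hbar^2}\,\frac{w}{1+w}\,\frac{dG}{dw}\Big[(eV)^2+2\pi^2(k_BT)^2\Big]+\dots\right\}. \tag{2}$$

(iii) At any voltage and temperature, the current a finite time after the barrier is switched on is a finite sum of explicit integrals.

The algebra we use is a continuum version of Fendley's "free fermions in disguise" [12], which was extended to arbitrary range and to general graphs in Refs. [13,14]. The transfer operator of Section 3.1, its factorization and its inversion relation follow those works. The new steps are to find this algebra in the wire, and to determine which of its states the incoming electrons occupy. Below we set $\hbar=e=k_B=1$.

## 2. Luttinger liquid model for a finite nanowire

As in the main formulae of Ref. [1], the electrons are spinless. A wide wire acts on the constriction through its plasmons [15], that is, as a transmission line. The massive electrodes short the far end of this line. We therefore take one conducting mode in series with the impedance

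$$Z(\omega)=-i\gamma\tan(\omega b/2),\qquad b=2L/v,$$

where $v$ is the plasmon velocity and $Z$ is in units of $h/e^2$. For $V\gg1/b$ this gives a tunneling current proportional to $V^{2\gamma+1}$. At zero frequency $Z$ vanishes, so the clean conductance is $e^2/h$.

Let $\phi$ be $2\pi$ times the transferred charge. Without a barrier $\phi$ is Gaussian, and its fluctuations are fixed by the admittance $1/(1+Z)$ [16]. For $\gamma=1$ the admittance is $(1+e^{i\omega b})/2$, with real part $|1+e^{i\omega b}|^2/4$. Hence

$$\phi(t)=\chi(t)+\chi(t-b),\qquad [\chi(t),\chi(t')]=-\tfrac{i\pi}{2}\,\mathrm{sgn}(t-t'). \tag{3}$$

Here $\chi$ is a free chiral field with vacuum correlator $-\frac12\ln(it+0)$. The incoming state is thermal, and $j=\partial_t\chi$ has the mean value $V/2$.

The barrier adds a term $\kappa h(t)$ to the Hamiltonian, with $h\propto\,:\!\cos\phi\!:$. We send the bandwidth to infinity at fixed $\kappa$. By Eq. (3), $[\phi(t),\phi(t')]$ equals $-i\pi$ for $0<t-t'<b$, and $-2\pi i$ for $t-t'>b$. Therefore

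$$\{h(t),h(t')\}=2\delta(t-t')\quad\text{for }|t-t'|<b,\qquad [h(t),h(t')]=0\quad\text{for }|t-t'|>b. \tag{4}$$

The delta function, which fixes the normalization of $h$, comes from the pole of

$$\langle e^{i\phi(t)}e^{-i\phi(0)}\rangle\propto\frac{1}{(t-i0)\sqrt{b^2-t^2}}.$$

The singularities at $|t|=b$ are integrable and give no contact terms. We define $\Gamma=2\kappa^2$.

The mean voltage across the barrier is $V_B=2\pi\kappa\langle h'\rangle$, where $h'=\partial h/\partial\phi$. The field $\chi$ meets the barrier twice, and each passage shifts $j$ by $-\pi\kappa h'$. In a steady state, then,

$$2\pi I=V-V_B=\langle j\rangle_{\rm in}+\langle j\rangle_{\rm out}. \tag{5}$$

### 2.1 Arbitrary voltages

The evolution over a short step is $U=e^{-i\kappa\,dB}$, where $dB=\int_t^{t+dt}h$. Time ordering within the step only shifts the energy by a constant, which cancels in all that follows. Equation (4) gives $dB^2=dt$, so

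$$U^2=1-\Gamma\,dt-2i\kappa\,dB. \tag{6}$$

Switch the barrier on at time zero. Suppose that an operator $O$ anticommutes with $h(s)$ for $t_1<s<t_2$, where $t_2-t_1\le b$, and commutes with all earlier $h(s)$. Write its Heisenberg transform, for evolution up to $t_2$, as $O\,Y(t_1,t_2)$.

Inside this window $U^\dagger OU=OU^2$. The product $Oh(s)$ commutes with $h$ on $(t_1,s)$ and anticommutes with it on $(s-b,t_1)$. Thus

$$Y(t_1,t_2)=e^{-\Gamma|A|}-2i\kappa\int_A ds\;e^{-\Gamma(t_2-s)}\,h(s)\,Y(s-b,t_1), \tag{7}$$

where $A=(t_1,t_2)\cap(0,\infty)$ has length $|A|$. The barrier voltage is $V_B(t)=2\pi\kappa\langle h'(t)Y(t-b,t)\rangle$.

Every two iterations of Eq. (7) move the window back by at least $b$, so the iteration stops after at most $2t/b+2$ steps. Each term is an integral of a Gaussian average. The current follows from the circuit equation $2\pi I(t)=V-\frac12[V_B(t)+V_B(t-b)]$ for $t>b$. This establishes (iii).

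In an infinite wire there is no echo, the admittance is $1/2$, and only one iteration survives. This gives the known result [4]

$$I_\infty=\frac1{4\pi}\Big(V-2\Gamma\arctan\frac{V}{2\Gamma}\Big), \tag{8}$$

which defines $\Gamma$ operationally.

### 2.2 A spin rotation

The operators $j_z\equiv j$ and $e^{\pm2i\chi}$ form the $SU(2)$ current algebra at level one, and $e^{\pm i\chi}$ form a doublet [17]. We normalize the charges $Q_a=\int j_a\,dt$ so that $[Q_x,Q_y]=2\pi iQ_z$.

The four operators $:\!e^{\pm i\chi(t)\pm i\chi(t-b)}\!:$ form a singlet and a triplet. The triplet has zero vacuum average, so its member with $Q_z=0$ is $:\!\sin[\chi(t)-\chi(t-b)]\!:$. The barrier $h$ is a real combination of the two charged members. It is therefore the component of the triplet along a transverse axis, which we call $x$.

Bosonizing along this axis, $j_x=\partial_t\xi$, we obtain $h=h_{-\pi/2}$, where

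$$h_\alpha(t)=\sqrt{\frac{2}{\pi b}}\;:\!\cos\big[\xi(t)-\xi(t-b)+\alpha\big]\!:. \tag{9}$$

For every $\alpha$ these operators obey Eq. (4), with the normalization shown. A constant mean value $\langle j_x\rangle=q$ is equivalent to the shift $\alpha\to\alpha+bq$.

The barrier thus conserves $Q_x$, while the bias polarizes the incoming state along $z$. We first solve the equilibrium problem for all $\alpha$, and then return to the current.

## 3. The regime of arbitrary barrier strength

In this section $b=1$.

### 3.1 Hard rods

Attach a rod of unit length to each $h_\alpha(t)$. By Eq. (4), two operators anticommute when their rods overlap. For a real function $f$ define

$$\mathcal T(u)=\sum_{k\ge0}(-u)^k\int_{t_{i+1}-t_i>1}\ \prod_{i=1}^k f(t_i)\,h_\alpha(t_i)\,dt_i .$$

Let $\mathcal Z[\zeta]$ be the grand partition function of classical hard rods with fugacity $\zeta(t)$.

A term of $\mathcal T(u)\mathcal T(u')$ contains two rod configurations. A rod overlaps at most two rods of the other configuration, so overlapping rods form alternating chains, and different chains commute. Exchanging the two configurations within a chain of $m$ rods multiplies the operator by $(-1)^{m-1}$.

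Even chains therefore cancel, except for the delta function of two coinciding rods, which leaves $uu'f^2$. Odd chains acquire the factor $(uu')^{(m-1)/2}(u+u')$. The product is symmetric in $u$ and $u'$, and the odd chains drop out at $u'=-u$:

$$[\mathcal T(u),\mathcal T(u')]=0,\qquad \mathcal T(u)\mathcal T(-u)=\mathcal Z[-u^2f^2]=\prod_k\big(1-u^2\epsilon_k^2\big). \tag{10}$$

We use two known facts about the levels $\epsilon_k$.

- They are real, and we take them positive. Indeed, $\mathcal Z$ is a limit of independence polynomials of claw-free graphs, which have only real zeros [18].
- They obey $\epsilon_k^2\le2e\sup f^2$, because $\mathcal Z[\zeta]\neq0$ when $\sup|\zeta|<1/(2e)$ [19]. Here $e$ is the base of natural logarithms.

For compactly supported $f$, the $\mathcal T(u)$ are commuting polynomials with Hermitian coefficients. Equation (10) then forces $\mathcal T(u)=\prod_k(1-u\sigma_k\epsilon_k)$, with commuting operators $\sigma_k=\pm1$. Rapidly decaying $f$ are reached as a limit. Consequently

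$$\ln\mathcal T(u)=\tfrac12\ln\mathcal Z[-u^2f^2]-\sum_{n\ \rm odd}\frac{u^n}{n}H_n,\qquad H_n=\sum_k\sigma_k\epsilon_k^n . \tag{11}$$

In particular, $H_1=\int fh_\alpha$.

Rods that do not overlap commute, so $H_n$ is an integral over connected clusters of at most $n$ rods. If $f$ varies on a long scale $\ell$, its vacuum average is

$$\langle H_n\rangle=\tau_n(\alpha)\int f^n\,dt+O(1).$$

By Eq. (9), $\tau_n$ is a trigonometric polynomial of degree at most $n$. It is even, because of the symmetry $\xi\to-\xi$, and it obeys $\tau_n(\alpha+\pi)=-\tau_n(\alpha)$. In particular $\tau_n(\pi/2)=0$.

Now let $S$ be the scattering operator for a coupling $\kappa(t)$. Let $\bar S$ be the product of the same steps in reverse order. Adding one more step maps $S\bar S$ to $U\,S\bar S\,U$.

A term of $S\bar S$ that contains an $h$ from the preceding unit of time anticommutes with $dB$, and is unchanged. Every other term is multiplied by $U^2$. By Eq. (6) and induction, $S\bar S$ is a sum over hard-rod configurations. Each rod has weight $-2i\kappa$, and the uncovered time is damped at the rate $\Gamma$. This means that

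$$S\bar S=e^{-\int\Gamma}\,\mathcal T(i)=\exp\Big(-i\sum_k\sigma_k\arctan\epsilon_k\Big),\qquad f(t)=2\kappa(t)\exp\int_t^{t+1}\Gamma . \tag{12}$$

The second equality uses the unitarity of $S\bar S$. Unitarity also reproduces Percus's formula [20]: for any $p(t)\ge0$,

$$\ln\mathcal Z[\zeta]=\int p\,dt\qquad\text{when}\qquad \zeta(t)=p(t)\exp\int_t^{t+1}p . \tag{13}$$

To obtain it, put $p=2\Gamma$. For constant coupling, $f^2$ equals

$$z\equiv we^w .$$

### 3.2 Sums over the levels

Take $f=1/\cosh(t/\ell)$ and $\zeta=y^2f^2$. Define $p_0(t)$ by $p_0e^{p_0}=\zeta$, and put

$$p=p_0-\frac{p_0\,\dot p_0}{2(1+p_0)} .$$

We have $\dot p_0=p_0(1+p_0)^{-1}\partial_t\ln\zeta$, and the $k$-th derivative of $\ln\zeta$ is $O(\ell^{-k})$. Expanding in $1/\ell$, one finds that the first-order terms cancel:

$$\ln p+\int_t^{t+1}p=\ln\zeta+O(\ell^{-2}),$$

uniformly in $t$ and $y$.

The difference $p-p_0$ is a total derivative. A change of $\ln\zeta$ by $O(\ell^{-2})$ changes $\ln\mathcal Z$ by $O(\ell^{-2})$ times the mean number of rods, and that number is $O(\int\min(\zeta,1)\,dt)$. Equation (13) therefore gives

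$$\ln\mathcal Z[y^2f^2]=\int p_0\,dt+O\Big(\ell^{-2}\int\min(y^2f^2,1)\,dt\Big).$$

For $0<\nu<2$ the power sums of the levels are

$$\Lambda_\nu\equiv\sum_k\epsilon_k^\nu=\frac{\nu\sin(\pi\nu/2)}{\pi}\int_0^\infty\frac{dy}{y^{\nu+1}}\,\ln\mathcal Z[y^2f^2].$$

Integration by parts gives $\int_0^\infty p_0\,\zeta^{-a-1}d\zeta=a^{a-2}(-a)!$ for $0<a<1$. Hence

$$\Lambda_\nu=\lambda_\nu\int f^\nu dt+O(1/\ell),\qquad \lambda_\nu=\frac{(\nu/2)^{\nu/2}}{(\nu/2)!}. \tag{14}$$

Since the $\epsilon_k$ are bounded, $\Lambda_\nu/\ell$ is analytic and locally bounded for $\mathrm{Re}\,\nu>1$, uniformly in $\ell$. By Vitali's theorem, the leading term in Eq. (14) holds for all $\nu\ge1$.

### 3.3 Occupation of the levels

Set $\alpha=0$. By Eq. (9), the vacuum average of $H_1$ is $\sqrt{2/\pi}\int f$. By Eq. (14), $\lambda_1$ is also $\sqrt{2/\pi}$. The vacuum therefore comes within $O(1/\ell)$ of the upper bound $\Lambda_1$ on $H_1$. This coincidence determines all the $\tau_n$, as we now show.

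Define the commuting operators

$$\Delta_n=\tfrac12(\Lambda_n-H_n)=\sum_{k:\ \sigma_k=-1}\epsilon_k^n .$$

The last form shows that

$$0\le\Delta_n\le(\Delta_1)^n . \tag{15}$$

Equations (9) and (14) give

$$\Delta_1=O(1/\ell)+\frac1{\sqrt{2\pi}}\int f(t)\,:\!1-\cos[\xi(t)-\xi(t-1)]\!:\,dt .$$

Consider the coherent state with $\langle j_x(t)\rangle=af(t)/\ell$, for fixed $a$. Both this state and $f$ contain only frequencies of order $1/\ell$. After time is rescaled by $\ell$, the leading term of the integral is $\ell^{-1}$ times a fixed smeared operator $\int f:\!j_x^2\!:$, whose moments are finite.

It follows that $\langle(\Delta_1)^n\rangle_a=O(\ell^{-n})$. By Eq. (15),

$$\langle H_n\rangle_a=\Lambda_n+O(\ell^{-n})\qquad\text{for every }a. \tag{16}$$

At $a=0$ this yields $\tau_n(0)=\lambda_n$.

Next expand the left side of Eq. (16) in powers of $a$. The coherent state shifts $\alpha$ locally by $af/\ell$. The term of order $k$ is therefore

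$$\Big(\frac a\ell\Big)^k\Big[\frac{\tau_n^{(k)}(0)}{k!}\int f^{n+k}dt+O(1)\Big],$$

and the remainder after order $n$ is $O(\ell^{-n})$. The integral grows as $\ell$, and $a$ is arbitrary. Thus Eq. (16) requires $\tau_n^{(k)}(0)=0$ for $1\le k\le n$.

So $\tau_n'$ has a zero of order $n$ at $\alpha=0$, and by antiperiodicity another at $\alpha=\pi$. A nonzero trigonometric polynomial of degree $n$ has at most $2n$ zeros, so $\tau_n'$ is proportional to $\sin^n\alpha$. The values $\tau_n(0)=\lambda_n$ and $\tau_n(\pi/2)=0$ fix the constant. For $n=2m+1$,

$$\tau_n'(\alpha)=-\frac{2\,(n/2)^{n/2}}{\sqrt\pi\,m!}\,\sin^n\alpha . \tag{17}$$

## 4. The nonlinear conductance

At each order in $\kappa$, $\ln S$ is a sum of nested commutators of $h$. By Eq. (4) these have finite range, and by Eq. (9) they contain only differences of $\xi$. As in Nozières's Fermi liquid theory [21], they can be expanded in local operators. Up to total derivatives,

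$$S=\exp\Big\{-i\int dt\,\big[c_0+c_1j_x+c_2:\!j_x^2\!:+\,c_3:\!j_x^3\!:+\dots\big]\Big\}. \tag{18}$$

The omitted operators have dimension four or more. They contribute at higher order in $bV$ and $bT$.

The ground state with constant $\langle j_x\rangle=q$ is an eigenstate of $S$, with phase $E(q)=\sum_kc_kq^k$ per unit time. We have $\bar S(\kappa)=S(-\kappa)^\dagger$, and $\kappa\to-\kappa$ is equivalent to $\xi\to-\xi$. The phase of $S\bar S$ is therefore $E(q)-E(-q)$.

Expanding the arctangent in Eq. (12), with $b=1$, gives

$$E(q)-E(-q)=\sum_{m\ge0}\frac{(-1)^mz^{m+1/2}}{2m+1}\,\tau_{2m+1}\big(q-\tfrac\pi2\big).$$

We differentiate with respect to $q$, insert Eq. (17) and restore $b$. The result is

$$c_1+3c_3q^2+\dots=\frac1\pi\,\theta\big(z\cos^2bq\big),\qquad \theta(z)=\frac{\sqrt\pi}{2}\sum_{m\ge0}\frac{(-1)^m\,(m+\frac12)^{m-1/2}}{m!}\,z^{m+1/2}. \tag{19}$$

Hence $\pi c_1=\theta$ and $3\pi c_3=-b^2z\,\partial_z\theta$.

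To sum the series, use

$$(m+\tfrac12)^{-1/2}=\int_0^\infty\frac{e^{-(m+1/2)r}}{\sqrt{\pi r}}\,dr,\qquad \sum_{m\ge0}\frac{(-1)^m(m+\frac12)^m}{m!}\,(pe^p)^{m+1/2}=\frac{\sqrt p}{1+p}.$$

The second identity is Lagrange's inversion formula. Put $pe^p=ze^{-r}$, so that $r=w-p+\ln(w/p)$ and $dr=-(1+p)\,dp/p$. Then

$$\theta=\frac12\int_0^w\frac{dp}{\sqrt{p\,r}},$$

and the substitution $p=wx$ gives the integral in Eq. (1).

The series converges only for small $z$. However, Eq. (12) holds for every barrier, and its levels are real and bounded. The phase is therefore analytic in $z$ along the whole positive axis, and the integral is the correct continuation. It increases monotonically from $0$ to $\pi/2$.

It remains to find the outgoing value of $j_z$. The level-one algebra has no operators of spin two or more below dimension four. The operator $:\!j_x^2\!:$ is even under $\xi\to-\xi$, so it is a singlet and commutes with $Q_z$. The operator $:\!j_x^3\!:$ is odd, so it is the $x$ component of a triplet $K_a$, with $K_z=\,:\!j_z^3\!:$.

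The $c_1$ term in Eq. (18) rotates all triplets about the $x$ axis by $2\pi c_1$. The $c_3$ term is evaluated with $i[\int K_x,Q_z]=2\pi\int K_y$. The incoming state is symmetric about $z$, so only $z$ components have nonzero averages. To first order in $c_3$,

$$\langle j_z\rangle_{\rm out}=\langle j_z\rangle_{\rm in}\cos2\pi c_1-2\pi c_3\,\langle:\!j_z^3\!:\rangle_{\rm in}\,\sin2\pi c_1 .$$

The thermal variance of $j_z$ is $\pi^2T^2/6$, so

$$\langle:\!j_z^3\!:\rangle_{\rm in}=\frac V8\,\big(V^2+2\pi^2T^2\big).$$

Equation (5) now gives

$$\frac{2\pi I}{V}=\cos^2\theta-\frac{b^2}{12}\big(V^2+2\pi^2T^2\big)\,z\,\partial_z\cos^2\theta+\dots$$

Since $z\partial_z=\frac{w}{1+w}\partial_w$, this is Eqs. (1) and (2).

### 4.1 Comparison with limiting cases

Three checks are independent of the occupation argument in Section 3.3.

*Weak barrier.* At $T=0$, one iteration of Eq. (7) gives

$$V_B=2\Gamma\int_0^b\frac{b\,\sin Vt}{t\sqrt{b^2-t^2}}\,dt=\frac{\pi w}{2}\,V\Big(1-\frac{b^2V^2}{12}+\dots\Big).$$

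Equation (1) gives $\theta^2\simeq\pi w/2$, so Eq. (2) reproduces both terms.

*Third order.* The harmonic $\cos3\alpha$ of $\tau_3$ comes from three rods with the same sign in the exponent. Their pair weight is $|t|/\sqrt{t^2-1}$ for $|t|>1$, and zero otherwise. The Mayer function has the Fourier transform $-\pi J_1(|k|)$, which vanishes at $k=0$, so only the triangle diagram contributes. The coefficient of $\cos3\alpha$ is

$$-\frac{\pi^2}{(2\pi)^{3/2}}\int_0^\infty J_1(k)^3\,dk=-\frac{\sqrt3}{4\sqrt{2\pi}},$$

where the integral equals $\sqrt3/2\pi$. Integrating Eq. (17) gives the same number.

*Strong barrier.* Equation (8) gives $I_\infty\simeq V^3/(48\pi\Gamma^2)$, which fixes the tunneling amplitude. The factor $V^3/6$ in this current comes from the tunneling correlator $(it)^{-4}$.

In the finite wire the plasmon frequencies are the odd multiples of $\pi/b$. The standard tunneling theory [22] then gives the correlator

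$$\frac1{(it)^2}\Big(\frac{\pi}{2b}\Big)^2\left(\frac{1+e^{-i\pi t/b}}{1-e^{-i\pi t/b}}\right)^2 .$$

For $V<\pi/b$ only its elastic part contributes, and $V^3/6$ is replaced by $(\pi/2b)^2V$. Thus $G=\pi^2/(4w^2)$.

On the other hand, Eq. (1) has the expansion

$$\theta\simeq\frac\pi2-\frac1{4w}\int_0^1\frac{\ln(1/x)\,dx}{\sqrt x\,(1-x)^{3/2}}=\frac\pi2-\frac{\pi}{2w}.$$

This gives the same $G$, including the coefficient. The check tests the formula far outside the radius of convergence of Eq. (19).

### 4.2 Comparison with earlier theory

Matching Eq. (8) to the arctangent law of Ref. [1] gives $2\Gamma\sim D_0\sqrt{R_0/T_0}$, in the notation of that paper. Its estimate of the low-voltage conductance then reads $G\sim w^{-2}$. This is the strong-barrier limit of Eq. (1), which supplies the coefficient and the whole crossover to the open mode.

The current is not linear below $V_c$. Write $2\pi I=GV+g_3V^3$ at $T=0$. By Eq. (2), $g_3$ is positive and $g_3/b^2$ is a universal function of $G$, with the limits

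$$g_3\simeq\frac{b^2}{12}(1-G)\quad(G\to1),\qquad g_3\simeq\frac{b^2}{3\pi}\,G^{3/2}\quad(G\to0).$$

For a strong barrier, $g_3$ is smaller than the cubic coefficient of Eq. (8) by the factor $\pi^2/4w$. The cubic laws below and above $V_c$ thus have different amplitudes.

The temperature dependence gives a further test. For noninteracting electrons with energy-dependent transmission and symmetric bias, the Landauer formula yields the combination $V^2+4\pi^2T^2$. Equation (2) has $V^2+2\pi^2T^2$ for every barrier.

Finally, the series for $\theta$ has the same form as the Bethe ansatz result for the zero-temperature magnetization of the Kondo model [23], with $\sqrt z$ in the role of the field. A related connection was found by Furusaki and Matveev for a resonant level coupled to a chiral Luttinger liquid [24]. Neither result was used above.

## 5. Conclusions

At $\gamma=1$ the finite length of the wire can be treated exactly. Equations (1) and (2) give the conductance and the leading nonlinearity for all barrier strengths and lengths. Once the round-trip time is known, the zero-bias conductance fixes both the cubic coefficient and the $T^2$ correction.

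The solution requires $\gamma=1$, one spinless mode, and a wire that ends in massive electrodes. For $V\gtrsim V_c$ we have the exact finite-time representation (7), but we have not summed its long-time limit.
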